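\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of quantitative delocalisation\\
for the Gaussian and $q$-SOS long-range chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
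Coquille, Dario and Le Ny, completing work of Garban and others, determined the order of the
variance of the integer-valued Gaussian chain with couplings $|i-j|^{-\alpha}$. We give a
two-page proof of their theorem which uses only the Cauchy--Schwarz inequality, the Poisson
summation formula and Parseval's identity.
\begin{itemize}
\item All the lower bounds follow from one inequality. It is obtained by raising the interface
by one unit on an interval and computing exactly the covariances of the resulting likelihood
ratios.
\item This includes the logarithmic bound for $\alpha=2$ at high temperature, which no longer
depends on the Fr\"ohlich--Spencer theorem and comes with explicit constants.
\item All the upper bounds follow from one Fourier integral.
\end{itemize}
The same estimates also yield their bounds for the $q$-SOS long-range chain.
\end{abstract}

\tableofcontents

\section{Introduction}

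\subsection{Setting and main results}

\subsubsection{Integer-valued Gaussian long-range chain}

Throughout, $N\geq2$ is an integer, $\cF_N$ is the space of functions $f:\Z\to\R$ vanishing
outside $\{-N,\ldots,N\}$, and $\Omega_N\subset\cF_N$ is the lattice of integer-valued ones.

\begin{definition}[Gaussian chain]
For $\alpha>1$ and $\beta>0$, equip $\cF_N$ with the scalar product
\begin{equation}\label{eq:form}
\cE_{\beta,\alpha}(f,g):=\beta\sum_{\substack{i,j\in\Z\\ i\neq j}}
\frac{(f(i)-f(j))(g(i)-g(j))}{|i-j|^\alpha}.
\end{equation}
The chain is the random element $\varphi$ of $\Omega_N$ with weights proportional to
$\exp(-\cE_{\beta,\alpha}(\varphi,\varphi))$. Variances under this law are written
$\Var_{N,\beta,\alpha}$.
\end{definition}

Our purpose is to give a simple proof of the following result, which
is~\cite[Theorem 1.2]{CDL}.

\begin{theorem}[Fluctuations of the Gaussian chain]\label{thm:gauss}
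Let $\alpha>1$ and $\beta>0$, with $\beta\leq1/64$ if $\alpha=2$. Then, up to positive
multiplicative constants depending only on $\alpha$ and $\beta$,
\[
\Var_{N,\beta,\alpha}[\varphi(0)]\asymp
\begin{cases}
1 & \text{if } 1<\alpha<2,\\
\ln N & \text{if } \alpha=2,\\
N^{\alpha-2} & \text{if } 2<\alpha<3,\\
N/\ln N & \text{if } \alpha=3,\\
N & \text{if } \alpha>3.
\end{cases}
\]
\end{theorem}

\begin{remark}
Some comments on the statement:
\begin{itemize}
\item In~\cite{CDL}, the condition at $\alpha=2$ is that $\beta$ be sufficiently small. Some
condition is necessary~\cite{FZ}. We have not optimised the value $1/64$.
\item For $\alpha\in(2,3]$, the lower bound holds for large $N$ with a constant of order
$1/\beta$, at every temperature (Remark~\ref{rem:beta}). This is the order conjectured
in~\cite[Remark 1.3]{CDL}.
\item Our upper bounds all have a constant of order $1/\beta$. The same remark of~\cite{CDL}
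notes that this can be improved for large $\beta$ when $\alpha\notin[2,3]$. That refinement is
not part of the theorem, and we do not pursue it.
\end{itemize}
\end{remark}

\subsubsection{Discrete $q$-SOS long-range chain}

\begin{definition}[$q$-SOS chain]
For $q\in(0,2)$, give each $\varphi\in\Omega_N$ a probability proportional to
$\exp(-\beta\sum_{i\neq j}|\varphi(i)-\varphi(j)|^q|i-j|^{-\alpha})$. Variances under this law
are written $\Var^{q}_{N,\beta,\alpha}$.
\end{definition}

The method also gives the second theorem of that paper, \cite[Theorem 1.5]{CDL}.

\begin{theorem}[Fluctuations of the $q$-SOS chain]\label{thm:sos}
For $q\in(0,2)$, $\alpha>1$ and $\beta>0$, there are constants $c,C\in(0,\infty)$, independent
of $N$, such that
\[
\Var^{q}_{N,\beta,\alpha}[\varphi(0)]\geq c
\begin{cases}
1 & \text{if } \alpha\leq2,\\
N^{\frac2q(\alpha-2)} & \text{if } 2<\alpha<2+\frac q2,\\
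N/(\ln N)^{2/q} & \text{if } \alpha=2+\frac q2,\\
N & \text{if } \alpha>2+\frac q2,
\end{cases}
\]
and
\[
\Var^{q}_{N,\beta,\alpha}[\varphi(0)]\leq C
\begin{cases}
1 & \text{if } \alpha<q,\\
\ln N & \text{if } \alpha=q,\\
\min(N^{\frac{2\alpha}q-2},N) & \text{if } \alpha>q.
\end{cases}
\]
\end{theorem}

\subsection{Related results}

The earlier approaches to Theorem~\ref{thm:gauss} are the following.
\begin{itemize}
\item Kjaer and Hilhorst~\cite{KH} found logarithmic fluctuations for a particular
inverse-square coupling by an exact duality. Fr\"ohlich and Zegarlinski~\cite{FZ} proved
localisation for $\alpha=2$ and large $\beta$.
\item Garban~\cite{G} obtained the upper bounds for $\alpha\neq3$ by comparison with the
real-valued chain, and the lower bound for $\alpha>3$. For $2\leq\alpha\leq3$ and small $\beta$
he obtained the lower bounds through a two-dimensional extension of the chain and the
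Coulomb gas expansion of Fr\"ohlich and Spencer~\cite{FS}. For suitable couplings with
$2\leq\alpha<3$ he also identified the scaling limit, which our method does not address.
\item Coquille, van Enter, Le Ny and Ruszel~\cite{CELR} excluded shift-invariant Gibbs states
for $\alpha>2$, by comparing a state with its image under a shift of the heights. Their
argument gives no rate, but it is the closest in spirit to ours.
\item Coquille, Dario and Le Ny~\cite{CDL} proved the full statement by graph surgery, based on
the correlation inequalities of~\cite{RS,AHPS}. Their lower bounds use a block decomposition
for $2<\alpha\leq3$. For $\alpha=2$ they embed the chain in the two-dimensional integer-valued
free field and invoke the delocalisation of that model~\cite{FS,W}. Their upper bounds use two
constructions of families of paths, one for $\alpha=3$ and one, after B\"aumler~\cite{Bau},
for $\alpha<3$.
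\end{itemize}
More recent work treats the chain in a random field~\cite{CDFL} and disordered height functions
in two dimensions~\cite{DEG}. We know of no proof of Theorem~\ref{thm:gauss} in full other than
that of~\cite{CDL}, and we use none of the results just listed.

\subsection{Strategy of the proof}

An integer-valued field cannot be shifted by a slowly varying real function, as the usual
Mermin--Wagner argument would require. It can, however, be shifted by the indicator function of
an interval. The likelihood ratio of such a shift has covariance $1$ with $\varphi(0)$ whenever
the interval contains $0$. Moreover, the covariance of two such ratios is given by the same
formula as for a real Gaussian field. For nested intervals with distant endpoints this
covariance is small. Thus $\varphi(0)$ is correlated with many nearly orthogonal random
variables, and its variance must be large. For the upper bounds, we dominate the chain by the
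real-valued one and pass to Fourier variables.

The individual tools are classical. Bounding a variance by means of likelihood ratios goes back
to Hammersley~\cite{H} and Chapman and Robbins~\cite{CR}. Proposition~\ref{prop:lower} is the
version with several ratios, due to Barankin~\cite{Bar} (see also~\cite{MS}), written for a
lattice Gaussian. The computation at $\alpha=2$ is a discrete analogue of the second moment
computation for multiplicative chaos~\cite{K}. Proposition~\ref{prop:upper} is the Gaussian
domination bound of~\cite{FP}, proved by Poisson summation as in~\cite{Ban}.
Lemma~\ref{lem:fourier} is a standard type of potential kernel estimate~\cite{Sp}. What we
believe to be new is the use of Barankin's inequality with nested intervals to prove
delocalisation.

Sections~\ref{sec:prelim} and~\ref{sec:gauss} contain the whole proof of
Theorem~\ref{thm:gauss}. Section~\ref{sec:sos} is needed only for Theorem~\ref{thm:sos}.

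\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{General notation}

In this section $\cE$ is an arbitrary scalar product on $\cF_N$, and $\E$ is the expectation for
the law on $\Omega_N$ with weights proportional to $e^{-\cE(\varphi,\varphi)}$. This law is
symmetric, so $\varphi(0)$ is centred, with variance $V(\cE):=\E[\varphi(0)^2]$. For
$h\in\cF_N$, set
\[
L_h(\varphi):=\frac{e^{-\cE(\varphi-h,\varphi-h)}}{e^{-\cE(\varphi,\varphi)}}
=e^{2\cE(\varphi,h)-\cE(h,h)}.
\]
All the expectations in this section converge absolutely, by the Gaussian decay of the weights.

\subsection{Integer shifts bound the variance from below}

\begin{proposition}\label{prop:lower}
Let $\psi_1,\ldots,\psi_n\in\Omega_N$ satisfy $\psi_k(0)=1$, and set
$M_{kl}:=e^{2\cE(\psi_k,\psi_l)}-1$. Then, for all $w_1,\ldots,w_n\in\R$,
\begin{equation}\label{eq:lower}
\Big(\sum_k w_k\Big)^2\leq V(\cE)\sum_{k,l}w_kw_lM_{kl}.
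\end{equation}
\end{proposition}

\begin{proof}
For $\psi\in\Omega_N$, translation by $\psi$ is a bijection of $\Omega_N$, so
$\E[F(\varphi)L_\psi]=\E[F(\varphi+\psi)]$. In particular, $\E[L_\psi]=1$ and
$\E[\varphi(0)L_\psi]=\psi(0)$. Since
$L_\psi L_{\psi'}=e^{2\cE(\psi,\psi')}L_{\psi+\psi'}$, we also have
$\E[L_\psi L_{\psi'}]=e^{2\cE(\psi,\psi')}$ for $\psi,\psi'\in\Omega_N$. Hence
$X:=\sum_kw_k(L_{\psi_k}-1)$ satisfies
\[
\E[\varphi(0)X]=\sum_kw_k\qquad\text{and}\qquad\E[X^2]=\sum_{k,l}w_kw_lM_{kl},
\]
and~\eqref{eq:lower} is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Real shifts bound the variance from above}

\begin{proposition}\label{prop:upper}
Let $\ell$ be a linear form on $\cF_N$, and let $R\geq0$ be such that
$\ell(f)^2\leq R\,\cE(f,f)$ for all $f\in\cF_N$. Then $\E[\ell(\varphi)^2]\leq R/2$.
\end{proposition}

\begin{proof}
The function $\Theta(h):=\sum_{\varphi\in\Omega_N}e^{-\cE(\varphi-h,\varphi-h)}$ is the
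periodisation of a centred Gaussian. By Poisson summation it is the sum of a Fourier series with
positive coefficients, so $\E[L_h]=\Theta(h)/\Theta(0)\leq1$ for all $h\in\cF_N$.

Choose $h$ with $\ell=\cE(\cdot,h)$. The hypothesis applied to $f=h$ gives $\cE(h,h)\leq R$. By
symmetry and the bound $\E[L_{th}]\leq1$,
\[
1+2t^2\,\E[\ell(\varphi)^2]\leq\E[\cosh(2t\ell(\varphi))]
=\E[e^{2t\ell(\varphi)}]\leq e^{t^2R}.
\]
Letting $t\to0$ proves the claim.
\end{proof}

\subsection{Convention for constants}

Positive constants $c$ and $C$ may change at each occurrence. They depend only on $\alpha$ in
Section~\ref{sec:gauss}, and only on $\alpha,\beta,q$ in Section~\ref{sec:sos}. We write
$\zeta(s)=\sum_{r\geq1}r^{-s}$.

\section{Delocalisation for the integer-valued Gaussian long-range chain}\label{sec:gauss}

We now take $\cE=\cE_{\beta,\alpha}$, so that $V(\cE)=\Var_{N,\beta,\alpha}[\varphi(0)]$. Both
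bounds involve the sums
\begin{equation}\label{eq:S}
S_n:=\sum_{r=1}^nr^{2-\alpha}\asymp
\begin{cases}
n^{3-\alpha} & \text{if } \alpha<3,\\
\ln(n+1) & \text{if } \alpha=3,\\
1 & \text{if } \alpha>3.
\end{cases}
\end{equation}

\subsection{The lower bounds}

For $1\leq k\leq N$, let $\psi_k$ be the indicator function of $\{i\in\Z:|i|<k\}$. Let
$k\leq l$. The product $(\psi_k(i)-\psi_k(j))(\psi_l(i)-\psi_l(j))$ equals $1$ if one of $i,j$
lies in $(-k,k)$ and the other lies outside $(-l,l)$, and it vanishes otherwise. By reflection
symmetry, and with $m=l-i$,
\begin{equation}\label{eq:overlap}
\cE(\psi_k,\psi_l)=4\beta\sum_{|i|<k}\sum_{j\geq l}\frac1{(j-i)^\alpha}
=4\beta\sum_{m=l-k+1}^{l+k-1}\ \sum_{r\geq m}\frac1{r^\alpha}.
\end{equation}
It remains to choose the weights in~\eqref{eq:lower}.

\subsubsection{The case $\alpha>2$}

By~\eqref{eq:overlap}, for all $k,l$,
\begin{equation}\label{eq:decay}
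0\leq\cE(\psi_k,\psi_l)\leq C\beta\sum_{m>|k-l|}m^{1-\alpha}
\leq C\beta\,(1+|k-l|)^{2-\alpha}.
\end{equation}
Since $e^x-1\leq xe^x$, this gives $M_{kl}\leq C\beta e^{C\beta}(1+|k-l|)^{2-\alpha}$, and thus
$\sum_{k,l=1}^NM_{kl}\leq C\beta e^{C\beta}NS_N$. Taking $w_k=1$ in~\eqref{eq:lower}, we obtain
\[
V(\cE)\geq\frac{c\,e^{-C\beta}}{\beta}\,\frac N{S_N}.
\]
By~\eqref{eq:S}, $N/S_N$ is of order $N^{\alpha-2}$ for $\alpha<3$, of order $N/\ln N$ for
$\alpha=3$, and of order $N$ for $\alpha>3$.

\subsubsection{The case $\alpha=2$ at high temperature}

Let $k\leq l$ and $x:=\frac{l+k}{l-k+1}\geq1$. Since
$\sum_{r\geq m}r^{-2}\leq\frac2m\leq4\ln\frac{m+1}m$, the sum~\eqref{eq:overlap} is bounded by a
telescoping one, and $\cE(\psi_k,\psi_l)\leq16\beta\ln x$. As $64\beta\leq1$, Bernoulli's
inequality gives
\[
M_{kl}\leq(\sqrt x)^{64\beta}-1\leq64\beta(\sqrt x-1)\leq64\beta\,\frac{x-1}{\sqrt x}
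\leq\frac{128\beta\,k}{\sqrt{l\,(l-k+1)}}.
\]
Take $w_k=1/k$ and set $H_N:=\sum_{k=1}^N1/k$. Then
\[
\sum_{k,l=1}^N\frac{M_{kl}}{kl}
\leq256\beta\sum_{l=1}^N\frac1{l^{3/2}}\sum_{k=1}^l\frac1{\sqrt{l-k+1}}\leq512\beta H_N,
\]
and~\eqref{eq:lower} yields
\[
V(\cE)\geq\frac{H_N}{512\beta}\geq\frac{\ln N}{512\beta}.
\]

\subsubsection{The case $\alpha\in(1,2)$}

The single shift $\psi_1$ gives $V(\cE)\geq1/M_{11}=(e^{8\beta\zeta(\alpha)}-1)^{-1}$.

\subsection{The upper bounds}

\begin{lemma}\label{lem:fourier}
For all $\alpha>1$, $\beta>0$ and $f\in\cF_N$,
\[
f(0)^2\leq\frac C\beta\,U_N(\alpha)\,\cE_{\beta,\alpha}(f,f),
\qquad\text{where}\quad U_N(\alpha):=\sum_{n=1}^N\frac1{S_n}.
\]
\end{lemma}

\begin{proof}
Let $\hat f(\theta):=\sum_jf(j)e^{-\ii j\theta}$. By Parseval's identity,
\[
\cE(f,f)=\frac1{2\pi}\int_{-\pi}^\pi\sigma(\theta)|\hat f(\theta)|^2\,d\theta,
\qquad
\sigma(\theta):=2\beta\sum_{r\geq1}\frac{|1-e^{\ii r\theta}|^2}{r^\alpha}.
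\]
Keeping only the terms with $r|\theta|\leq\pi$, for which
$|1-e^{\ii r\theta}|\geq2r|\theta|/\pi$, we see that
$\sigma(\theta)\geq c\beta\theta^2S_{\lfloor\pi/|\theta|\rfloor}$. Since $f(N+1)=0$,
\[
f(0)=\frac1{2\pi}\int_{-\pi}^\pi\big(1-e^{\ii(N+1)\theta}\big)\hat f(\theta)\,d\theta.
\]
The Cauchy--Schwarz inequality and the substitution $x=\pi/\theta$ give, for $f\neq0$,
\[
\frac{f(0)^2}{\cE(f,f)}
\leq\frac C\beta\int_0^\pi\frac{\min(1,N\theta)^2}{\theta^2S_{\lfloor\pi/\theta\rfloor}}\,d\theta
\leq\frac C\beta\int_1^\infty\frac{\min(1,N/x)^2}{S_{\lfloor x\rfloor}}\,dx
\leq\frac C\beta\Big(U_N(\alpha)+\frac N{S_N}\Big).
\]
Finally, $N/S_N\leq U_N(\alpha)$ because $S_n$ increases with $n$.
\end{proof}

Proposition~\ref{prop:upper} with $\ell(f)=f(0)$ now gives $V(\cE)\leq CU_N(\alpha)/\beta$.
By~\eqref{eq:S},
\begin{equation}\label{eq:U}
U_N(\alpha)\leq C
\begin{cases}
1 & \text{if } \alpha<2,\\
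\ln N & \text{if } \alpha=2,\\
N^{\alpha-2} & \text{if } 2<\alpha<3,\\
N/\ln N & \text{if } \alpha=3,\\
N & \text{if } \alpha>3,
\end{cases}
\end{equation}
where for $\alpha=3$ one splits the sum at $n=\sqrt N$. This proves
Theorem~\ref{thm:gauss}.\qed

\begin{remark}[Dependence on the temperature]\label{rem:beta}
Let $\alpha\in(2,3]$. Combining~\eqref{eq:decay} with $e^x-1\leq x+x^2e^x$ gives
\[
\sum_{k,l=1}^NM_{kl}\leq C\beta NS_N+C\beta^2e^{C\beta}N\sum_{r=1}^Nr^{2(2-\alpha)}.
\]
The last sum is $o(S_N)$, because $r^{2-\alpha}\to0$ and $S_N\to\infty$. Hence, for every
$\beta>0$,
\[
\liminf_{N\to\infty}\frac{S_N}N\,\Var_{N,\beta,\alpha}[\varphi(0)]\geq\frac c\beta,
\]
which matches the upper bound up to a factor depending only on $\alpha$.
\end{remark}

\section{Delocalisation for the integer-valued $q$-SOS long-range chain}\label{sec:sos}

Following~\cite{Se,CDL}, we write the model as a mixture of Gaussian chains. We then apply
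Propositions~\ref{prop:lower} and~\ref{prop:upper} to each chain of the mixture. The FKG
inequality used in those papers is not needed.

For an edge $e=\{i,j\}\subset\Z$ with $i<j$, write $|e|=j-i$, $\nabla_ef=f(j)-f(i)$ and
$J_e=2\beta|e|^{-\alpha}$. Set $p:=q/2\in(0,1)$. There is a law $\nu$ on $(0,\infty)$, the
one-sided stable law, whose Laplace transform is $t\mapsto e^{-t^p}$
\cite[Section XIII.6]{F}. Under $\mathbf P$, with expectation $\mathbf E$, let the variables
$\lambda_e$ be independent with law $\nu$. Put $b_e:=J_e^{1/p}$ and $\kappa_e:=b_e\lambda_e$.
For all numbers $t_e\geq0$,
\begin{equation}\label{eq:laplace}
\mathbf E\Big[\exp\Big(-\sum_et_e\kappa_e\Big)\Big]=\exp\Big(-\sum_eJ_et_e^p\Big).
\end{equation}
Taking $t_e=t\mathbf 1_{\{i\in e\}}$ and $t\downarrow0$ shows that
$\sum_{e\ni i}\kappa_e<\infty$ almost surely. Therefore
$\cE^\lambda(f,g):=\sum_e\kappa_e\nabla_ef\,\nabla_eg$ is almost surely a scalar product on
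$\cF_N$.

Let $\Q$ be the law of $(\varphi,\lambda)$ proportional to
$e^{-\cE^\lambda(\varphi,\varphi)}\mathbf P(d\lambda)$, and write $\Q[\,\cdot\,]$ for its
expectation. By~\eqref{eq:laplace} with $t_e=(\nabla_e\varphi)^2$, the marginal law of $\varphi$
is the $q$-SOS chain. Given $\lambda$, its law is that of Section~\ref{sec:prelim} for
$\cE^\lambda$. Thus
\begin{equation}\label{eq:mixture}
\Var^q_{N,\beta,\alpha}[\varphi(0)]=\Q\big[V(\cE^\lambda)\big].
\end{equation}

\subsection{The lower bound}

By~\eqref{eq:laplace} and the inequality $(s+t)^p\leq s^p+t^p$, for all $t_e\geq0$,
\begin{equation}\label{eq:tilted}
\Q\Big[\exp\Big(-\sum_et_e\kappa_e\Big)\Big]
=\frac{\sum_\varphi\exp\big(-\sum_eJ_e((\nabla_e\varphi)^2+t_e)^p\big)}
{\sum_\varphi\exp\big(-\sum_eJ_e|\nabla_e\varphi|^{2p}\big)}
\geq\exp\Big(-\sum_eJ_et_e^p\Big).
\end{equation}
We use the same shifts $\psi_1,\ldots,\psi_N$ as before, and now define $M_{kl}$ with
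$\cE^\lambda$. Let $\partial_k$ be the set of edges with exactly one endpoint in $(-k,k)$. It
contains at most $2r$ edges of length $r$, and an edge $e$ belongs to at most $\min(|e|,N)$ of
the sets $\partial_1,\ldots,\partial_N$. Moreover,
\[
0\leq\cE^\lambda(\psi_k,\psi_l)=\sum_{e\in\partial_k\cap\partial_l}\kappa_e
\leq D_k:=\sum_{e\in\partial_k}\kappa_e .
\]

\subsubsection{The case $\alpha>2$}

Let $\rho_k:=\sum_lM_{kl}$ and $w_k:=1/\rho_k$. Since $M$ is symmetric with non-negative
entries,
\[
\sum_{k,l}w_kw_lM_{kl}\leq\sum_kw_k^2\rho_k=\sum_kw_k,
\]
so~\eqref{eq:lower} gives $V(\cE^\lambda)\geq\sum_k1/\rho_k$. (This is the argument for
Selberg's form of Bessel's inequality~\cite{Bo}.) From $e^x-1\leq xe^x$ we get
\[
\rho_k\leq2e^{2D_k}A_k,\qquad\text{where}\quad A_k:=\sum_{e\in\partial_k}\min(|e|,N)\,\kappa_e .
\]
Define $T>0$ by $T^p:=\sum_{r\geq1}r^{1-\alpha}\min(r,N)^p$. As $1/y\geq e^{-y}$ for $y>0$,
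\[
V(\cE^\lambda)\geq\frac1{2T}\sum_{k=1}^N\exp\Big(-2D_k-\frac{A_k}T\Big).
\]
We apply~\eqref{eq:tilted} to the $k$-th term, with
$t_e=(2+\min(|e|,N)/T)\mathbf 1_{\{e\in\partial_k\}}$. For this choice,
\[
\sum_eJ_et_e^p\leq4\beta\sum_{r\geq1}r^{1-\alpha}\Big(2^p+\frac{\min(r,N)^p}{T^p}\Big)
=4\beta\big(2^p\zeta(\alpha-1)+1\big).
\]
By~\eqref{eq:mixture}, the variance is therefore at least $cN/T$. Finally, $T^p$ is of order
$N^{2+p-\alpha}$ for $\alpha<2+p$, of order $\ln N$ for $\alpha=2+p$, and of order $1$ for
$\alpha>2+p$. These are the three required bounds.

\subsubsection{The case $\alpha\in(1,2]$}

The single shift $\psi_1$ gives $V(\cE^\lambda)\geq1/M_{11}\geq e^{-2D_1}$, and
$\Q[e^{-2D_1}]\geq\exp(-2^{p+2}\beta\zeta(\alpha))$ by~\eqref{eq:tilted}.

\subsection{The upper bound}

The monotonicity of $\sqrt s\,z(s)$ in the next proof was observed
in~\cite[Section 4.2]{CDL}.

\begin{lemma}\label{lem:moment}
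For every edge $e$, we have $\Q[1/\lambda_e]\leq C$.
\end{lemma}

\begin{proof}
Condition on the variables $\lambda_{e'}$ with $e'\neq e$, and let $z(s)$ be the value of
$\sum_\varphi e^{-\cE^\lambda(\varphi,\varphi)}$ when $\lambda_e=s$. The conditional law of
$\lambda_e$ is proportional to $z(s)\nu(ds)$. Since
$(\nabla_ef)^2\leq\cE^\lambda(f,f)/(b_es)$, Proposition~\ref{prop:upper} for $\cE^\lambda$ gives
\[
0\leq-\frac{z'(s)}{z(s)}=b_e\,\E\big[(\nabla_e\varphi)^2\big]\leq\frac1{2s}.
\]
Thus $z(s)$ is non-increasing and $\sqrt s\,z(s)$ is non-decreasing, so that
$\min(1,s^{-1/2})\leq z(s)/z(1)\leq\max(1,s^{-1/2})$. It follows that
\[
\Q[1/\lambda_e]\leq
\frac{\int s^{-1}\max(1,s^{-1/2})\,\nu(ds)}{\int\min(1,s^{-1/2})\,\nu(ds)}.
\]
This is finite because
$\Gamma(a)\int s^{-a}\nu(ds)=\int_0^\infty t^{a-1}e^{-t^p}dt<\infty$ for every $a>0$.
\end{proof}

The scalar product $\cE'(f,g):=\sum_eb_e\nabla_ef\,\nabla_eg$ is of the form~\eqref{eq:form},
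with exponent $2\alpha/q$ and inverse temperature $(2\beta)^{2/q}/2$. Let $g\in\cF_N$ be such
that $f(0)=\cE'(f,g)$ for all $f\in\cF_N$. Since $g(0)=\cE'(g,g)$, Lemma~\ref{lem:fourier}
applied to $g$ gives $\cE'(g,g)\leq CU_N(2\alpha/q)$. By the Cauchy--Schwarz inequality,
\[
f(0)^2\leq\cE^\lambda(f,f)\sum_e\frac{b_e(\nabla_eg)^2}{\lambda_e}
\qquad\text{for all } f\in\cF_N .
\]
Proposition~\ref{prop:upper}, the identity~\eqref{eq:mixture} and Lemma~\ref{lem:moment} then
yield
\[
\Var^q_{N,\beta,\alpha}[\varphi(0)]
\leq\frac12\sum_eb_e(\nabla_eg)^2\,\Q[1/\lambda_e]\leq C\,\cE'(g,g)\leq C\,U_N(2\alpha/q).
\]
In view of~\eqref{eq:U}, this proves Theorem~\ref{thm:sos}.\qed

\end{document}
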